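# The last wall is a retract: a short proof that picture spaces are aspherical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Igusa and Todorov proved that the classifying space of the cluster morphism category of a representation-finite hereditary algebra is a $K(\pi,1)$ for the picture group. More generally, they proved this for every finite convex set of roots. We give a short proof of the general statement, including the construction of the category and the bijection between signed exceptional sequences and ordered clusters. The main point is that the category retracts onto the wall of the last root. The same argument proves asphericity for all brick-finite, brick-directed algebras.

## 1. Introduction

### Definitions

Let $\Lambda$ be a finite-dimensional hereditary algebra over any field. Write $\operatorname{Hom}^i(X,Y)=\operatorname{Hom}_{D^b(\Lambda)}(X,Y[i])$. A *wide* subcategory $\mathcal A\subseteq\operatorname{mod}\Lambda$ is an exact abelian subcategory closed under extensions. We always assume that it has a projective generator, so it is the module category of a finite-dimensional hereditary algebra. Its *rank* is its number of simple objects. We write $\operatorname{Filt}$ for closure under extensions.

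Let $C(\mathcal A)$ consist, up to isomorphism, of the exceptional modules in $\mathcal A$ and the shifts $P[1]$ of the indecomposable projective objects of $\mathcal A$. Two elements are *compatible* if $\operatorname{Hom}^1$ between them vanishes in both directions. A *partial cluster* is a finite set $T\subseteq C(\mathcal A)$ of pairwise compatible elements. Its *link* $\operatorname{lk}T$ is the set of $X\notin T$ for which $T\cup\{X\}$ is a partial cluster. Put
$$T^\perp=\{N\in\mathcal A:\operatorname{Hom}^*(X,N)=0\text{ for all }X\in T\}.$$
Let $\mathcal P(\mathcal A)$ be the poset of partial clusters, including $\emptyset$.

A *signed exceptional sequence* in $\mathcal A$ is a sequence $(X_1,\dots,X_k)$ with $X_j\in C(\mathcal A_j)$, where $\mathcal A_k=\mathcal A$ and $\mathcal A_{j-1}=\{X_j\}^\perp\subseteq\mathcal A_j$.

A finite set $S$ of exceptional modules (equivalently, of real Schur roots) is *convex* if:

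* **(C1)** whenever the simple objects of a wide subcategory lie in $S$, so do all its exceptional modules;
* **(C2)** $S$ has a total order such that $\operatorname{Hom}(\beta,\alpha)=0=\operatorname{Ext}^1(\alpha,\beta)$ for $\alpha<\beta$.

Definition 3.2 of [IT1] says "partial ordering", which read literally would be no condition. The proof there repeatedly removes an element having these vanishing properties against all remaining elements, and this is (C2).

If $\Lambda$ is representation-finite, the set of all indecomposables is convex: order it along the Auslander–Reiten quiver.

The *picture group* $G(S)$ has a generator $x(\gamma)$ for each $\gamma\in S$. For each Hom-orthogonal pair $\alpha,\beta\in S$ with $\operatorname{Ext}^1(\alpha,\beta)=0$, it has the relation
$$x(\alpha)x(\beta)=\prod x(\gamma).\tag{1}$$
The product runs over the exceptional $\gamma\in\operatorname{Filt}(\alpha,\beta)$ in increasing order of $a/b\in[0,\infty]$, where $[\gamma]=a[\alpha]+b[\beta]$.

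### The theorems

We prove both main theorems of [IT1].

**Theorem A** ([IT1, Proposition 1.8 and Theorem 2.3]). *Let $\Lambda$ have any representation type.*

1. *Let $T\in\mathcal P(\mathcal A)$. For each $Y\in C(T^\perp)$ there is a unique $\sigma_TY\in\operatorname{lk}T$ with $[\sigma_TY]-[Y]\in\sum_{X\in T}\mathbb Z[X]$. The wide subcategories, with morphisms $T:\mathcal A\to T^\perp$ and composition $U\circ T=T\cup\sigma_TU$, form a category, the cluster morphism category.*
2. *The equations $\{T_j,\dots,T_k\}=\{X_j\}\circ\dots\circ\{X_k\}$, for $1\le j\le k$, define a bijection between signed exceptional sequences $(X_1,\dots,X_k)$ and ordered partial clusters $(T_1,\dots,T_k)$ in $\mathcal A$.*

Let $\mathcal G(S)$ be the full subcategory on those $\mathcal A$ whose simple objects lie in $S$. The *picture space* $X(S)$ of [ITW, IT1] is the disjoint union of the classifying spaces $B\mathcal P(\mathcal A)$, for $\mathcal A\in\mathcal G(S)$, glued along all the maps $\mathcal P(T^\perp)\to\mathcal P(\mathcal A)$, $U\mapsto U\circ T$.

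**Theorem B** ([IT1, Theorems 3.1 and 3.5, and §4.2]). *For every finite convex set $S$, the space $B\mathcal G(S)$ is homeomorphic to $X(S)$ and is a $K(G(S),1)$. In particular, this holds for the whole cluster morphism category when $\Lambda$ is representation-finite.*

### Previous proofs

The proof of Theorem B in [IT1] removes the last root of $S$ and builds an HNN extension. It identifies the wall of that root with the category of a second convex set. It treats one side of the wall as a cylinder and the other by Quillen's Theorem A. To obtain $\pi_1$-injectivity, it computes a boundary homomorphism using the list of rank-two Dynkin types and constructs a retraction between presented groups.

A second proof [IT2] shows that the space is locally CAT(0), using Gromov's link condition through the criterion of [I]. It takes the category from [IT1]. It then needs a cubical structure, the Speyer–Thomas description of $c$-vectors, and a faithful functor to a group. This method has been extended to other algebras [HI1, HI2], and a faithful group functor is now known for all algebras over algebraically closed fields [B2]. It gives nonpositive curvature, which we do not reprove. It does not give Theorem B in full, because the link condition can fail for convex sets (Remark 6).

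The category itself was generalized in [BM]. It has simpler constructions through silting reduction [B1] and the $g$-vector fan [STTW].

### What is new

We keep the idea from [IT1] of removing the last root and gluing aspherical spaces. Two observations replace the rest of that argument.

* **The wall is a retract of the whole category** (Lemma 5). The retraction is linear on stability functions, and is a categorical counterpart of the group retraction in [IT1]. It makes the wall aspherical and $\pi_1$-injective at once.
* **Each side of the wall is built by attaching cones on hemispheres** (Lemma 4).

Asphericity then needs no group presentation, second convex set, Dynkin classification, Quillen's Theorem A, or curvature. The fundamental group is read off separately from the 2-cells.

The argument also gives the following result, which to my knowledge is new.

**Theorem C.** *Let $\Lambda$ be a finite-dimensional algebra, not necessarily hereditary, with finitely many bricks. Suppose they can be totally ordered so that $\operatorname{Hom}(\beta,\alpha)=0$ for $\alpha<\beta$. Then the classifying space of the $\tau$-cluster morphism category of $\Lambda$ is aspherical.*

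### What is quoted

The proofs of Theorems A and B use no result of [IT1], [IT2] or $\tau$-tilting theory. Besides basic homological algebra, they use the following classical facts.

* **(Q1)** An indecomposable $\Lambda$-module without self-extensions is exceptional, that is, its endomorphism ring is a division ring [HR]. The simple objects of a wide subcategory are exceptional.
* **(Q2)** The left and right Hom-Ext perpendicular categories of an exceptional module in $\mathcal A$ are wide of rank $\operatorname{rk}\mathcal A-1$ [GL, S].
* **(Q3)** Pairwise Hom-orthogonal exceptional modules $\alpha_1,\dots,\alpha_k$ with $\operatorname{Ext}^1(\alpha_i,\alpha_j)=0$ for $i<j$ are the simple objects of a wide subcategory, namely $\operatorname{Filt}(\alpha_1,\dots,\alpha_k)$ [R, DR].
* **(Q4)** Let a CW complex be the union of two aspherical subcomplexes with nonempty intersection. If each component of the intersection is aspherical and $\pi_1$-injective in both, then the union is aspherical. This is Whitehead's theorem; see [H, Theorem 1B.11].

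Here "aspherical" includes "connected".

## 2. The category and its fan

The statements in this section are known. Lemma 1 is a case of silting reduction [AI, J]. For Proposition 2, compare [DIJ, BST, Y, A, STTW]. We give direct proofs.

**Lemma 1.** *Let $T\in\mathcal P(\mathcal A)$ and $\mathcal B=T^\perp$. Then $\mathcal B$ is wide of rank $\operatorname{rk}\mathcal A-\#T$. There is a bijection $L:\operatorname{lk}T\to C(\mathcal B)$, preserving and reflecting compatibility, such that*
$$\operatorname{Hom}^*(LX,N)\cong\operatorname{Hom}^*(X,N)\quad(N\in\mathcal B),\qquad [LX]-[X]\in\sum_{E\in T}\mathbb Z[E].$$

*Proof.* Suppose $T=\{E\}\sqcup T'$, and let $L_E$ be such a bijection for $\{E\}$. Then $L_ET'$ is a partial cluster in $\{E\}^\perp$ with perpendicular category $\mathcal B$, and $L_E$ maps $\operatorname{lk}T$ onto $\operatorname{lk}(L_ET')$. By induction we may therefore assume $T=\{E\}$. The first assertion is then (Q2).

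Let $D(\mathcal A)$ be the triangulated category of bounded complexes with cohomology in $\mathcal A$. Since $\Lambda$ is hereditary, its objects are sums of shifts of objects of $\mathcal A$. Call $X\in D(\mathcal A)$ *two-term* if $\operatorname{Hom}^i(X,\mathcal A)=0$ for $i\ne0,1$. Equivalently, $X=M\oplus P[1]$ with $M\in\mathcal A$ and $P$ projective in $\mathcal A$. By (Q1), $C(\mathcal A)$ consists of the indecomposable two-term objects with $\operatorname{Hom}^1(X,X)=0$.

*The functor $L$.* For $X\in D(\mathcal A)$, choose bases of the spaces $\operatorname{Hom}(E[k],X)$ over $\operatorname{End}E$. They give a triangle
$$E_X\to X\to LX\to E_X[1],$$
where $E_X$ is a sum of shifts of $E$ and the first map induces an isomorphism on $\operatorname{Hom}^*(E,-)$. Thus $LX\in D(\mathcal B)$, and $\operatorname{Hom}^*(LX,-)=\operatorname{Hom}^*(X,-)$ on $D(\mathcal B)$. So $L$ is left adjoint to the inclusion of $D(\mathcal B)$. It satisfies both formulas in the lemma and takes two-term objects for $\mathcal A$ to two-term objects for $\mathcal B$.

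Let $\mathcal Z$ be the class of $X\in D(\mathcal A)$ with $\operatorname{Hom}^{>0}(E,X)=0=\operatorname{Hom}^{>0}(X,E)$. It contains $\operatorname{lk}T$. For $X,X'\in\mathcal Z$, only shifts $E[k]$ with $k\ge0$ occur in $E_{X'}$, so $\operatorname{Hom}^{>0}(X,E_{X'})=0$. Hence
$$L:\operatorname{Hom}^i(X,X')\to\operatorname{Hom}^i(LX,LX')\text{ is onto for }i=0\text{ and bijective for }i=1.\tag{2}$$

An element $X\in\operatorname{lk}T$ is not a shift of $E$, so $LX\neq0$. By (2), $\operatorname{End}LX$ is local, $LX\in C(\mathcal B)$, and $L$ preserves and reflects compatibility.

*Injectivity.* If $LX\cong LX'$, lift the isomorphism and its inverse by (2). The two composites are non-nilpotent elements of finite-dimensional local algebras, hence invertible. So $X\cong X'$.

*Surjectivity.* Let $Y\in C(\mathcal B)$. Bases of the spaces $\operatorname{Hom}(Y,E[i])$, $i\ge1$, give a triangle
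$$F\to X\to Y\to F[1].$$
Here $F$ is a sum of shifts $E[k]$ with $k\ge0$, and the last map induces an isomorphism on $\operatorname{Hom}^{>0}(-,E)$. The long exact sequences give $X\in\mathcal Z$ and $LX\cong Y$.

We check that $X$ is two-term. Let $N\in\mathcal A$. We have $\operatorname{Hom}^{<0}(X,N)=0$, since this holds for $F$ and $Y$. For $i\ge2$, consider the exact sequence
$$\operatorname{Hom}^i(X,E_N)\to\operatorname{Hom}^i(X,N)\to\operatorname{Hom}^i(X,LN)=\operatorname{Hom}^i(Y,LN).$$
Since $E$ is two-term, $E_N$ is a sum of copies of $E$ and $E[-1]$. So the left term vanishes. It also follows that $LN$ has cohomology only in degrees $\le0$. Since $Y$ is two-term for $\mathcal B$, the right term vanishes too.

By (2), $\operatorname{Hom}^1(X,X)=0$. Some indecomposable summand of $X$ is sent to $Y$. It differs from $E$ because $LE=0$, so it lies in $\operatorname{lk}T$. ∎

Define $\sigma_T=L^{-1}$, and put $U\circ T=T\cup\sigma_TU$ for $U\in\mathcal P(\mathcal B)$. By Lemma 1, this is a partial cluster with perpendicular category $U^\perp\subseteq\mathcal B$.

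Let $V(\mathcal A)=\operatorname{Hom}(K_0(\mathcal A),\mathbb R)$. For $\theta\in V(\mathcal A)$, King's semistable subcategory [K] is
$$\mathcal A^\theta=\{N\in\mathcal A:\theta(N)=0\text{ and }\theta\ge0\text{ on all quotients of }N\text{ in }\mathcal A\}.$$
Each $X\in C(\mathcal A)$ gives, through the Euler form, a nonzero element
$$g_X=\dim\operatorname{Hom}(X,-)-\dim\operatorname{Hom}^1(X,-)\in V(\mathcal A).$$
The *cone* of $T$ is $c(T)=\{\sum_{X\in T}a_Xg_X:a_X>0\}$, with $c(\emptyset)=\{0\}$.

**Proposition 2.** *Let $T\in\mathcal P(\mathcal A)$ and $\mathcal B=T^\perp$.*

* **(F1)** *The cone $c(T)$ is simplicial of dimension $\operatorname{rk}\mathcal A-\operatorname{rk}\mathcal B$, and $\mathcal A^\theta=\mathcal B$ for $\theta\in c(T)$. Distinct partial clusters have disjoint cones.*
* **(F2)** *Restriction $V(\mathcal A)\to V(\mathcal B)$ is onto. If $\theta\in c(T)$, and $\eta\in V(\mathcal A)$ satisfies $\eta|_{\mathcal B}\in c(U)$, then $\theta+\varepsilon\eta\in c(U\circ T)$ for all small $\varepsilon>0$.*
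* **(F3)** *If $C(\mathcal A)$ is finite, the cones cover $V(\mathcal A)$. They therefore triangulate its unit sphere.*

*Proof.* (F1) Lemma 1 gives $g_X|_{\mathcal B}=g_{LX}\ne0$ for $X\in\operatorname{lk}T$. Apply this to $T\setminus\{X\}$, for $X\in T$. On $(T\setminus\{X\})^\perp$ the function $g_X$ is nonzero, while the functions of the other elements of $T$ vanish. So the $g_X$, $X\in T$, are linearly independent.

Write $T$ also for the direct sum of its elements, $T=M\oplus P[1]$. Let $\theta=\sum a_Xg_X\in c(T)$. For $N\in\mathcal A$, let $tN$ be the sum of the images of all maps $M\to N$. The functor $\operatorname{Hom}^1(T,-)$ is right exact on $\mathcal A$ and kills $M$, so it kills $tN$. Also $\operatorname{Hom}(T,tN)=\operatorname{Hom}(T,N)$. The long exact sequence gives $\operatorname{Hom}(T,N/tN)=0$ and
$$\theta(N/tN)=-\sum a_X\dim\operatorname{Hom}^1(X,N).$$
Together with right exactness, this shows
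$$\operatorname{Hom}^1(T,N)=0\iff\theta\ge0\text{ on all quotients of }N.\tag{3}$$
For such $N$ we have $\theta(N)=\sum a_X\dim\operatorname{Hom}(X,N)$. Hence $\mathcal A^\theta=\mathcal B$.

Suppose also $\theta\in c(T')$, where $T'=M'\oplus P'[1]$. Applying (3) to $T'$ and then to $T$ gives $\operatorname{Hom}^1(T,T')=\operatorname{Hom}^1(T,M')=0$. By symmetry, $T\cup T'$ is a partial cluster. Linear independence forces $T=T'$.

(F2) The $g_Y$ for $Y$ indecomposable projective in $\mathcal B$ span $V(\mathcal B)$, and $g_Y=g_{\sigma_TY}|_{\mathcal B}$. So restriction is onto. By dimension, its kernel is spanned by the $g_X$, $X\in T$. Thus $\eta$ is a positive combination of the $g_{\sigma_TY}$, $Y\in U$, plus a combination of the $g_X$. The claim follows.

(F3) Induct on the rank, rank zero being trivial. The union $\Omega$ of the cones is closed. Let $0\ne\theta\in\Omega$, and let $\eta$ be arbitrary. By induction, $\eta|_{\mathcal A^\theta}$ lies in a cone. So $\theta+\varepsilon\eta\in\Omega$ for small $\varepsilon>0$, by (F2).

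Fix an indecomposable projective $P$ of $\mathcal A$. A line through $g_P$ that misses $0$ meets $\Omega$ in a nonempty open and closed subset of the line, so it lies in $\Omega$. The line through $g_P$ and $0$ also lies in $\Omega$, since $g_{P[1]}=-g_P$. ∎

**Proof of Theorem A.** By (F1), an element $Y\in C(\mathcal B)$ is determined by $g_Y$. Therefore $\sigma_TY$ is the only $X\in\operatorname{lk}T$ with $g_X|_{\mathcal B}=g_Y$. The congruence in part 1 holds by Lemma 1. It implies this equation, which proves uniqueness.

The same characterization gives $\sigma_\emptyset=\mathrm{id}$ and $\sigma_{U\circ T}=\sigma_T\sigma_U$. Indeed, for $Z\in C(U^\perp)$, the element $\sigma_T\sigma_UZ$ lies in $\operatorname{lk}(U\circ T)$, and its function restricts to $g_Z$. So composition is unital and associative.

By Lemma 1, the equation $U\circ T=T'$ has a solution $U$ exactly when $T\subseteq T'$, and the solution is unique. In other words:

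* **(F4)** *The category of morphisms out of $\mathcal A$ is the poset $\mathcal P(\mathcal A)$, that is, the face poset of the cones in $V(\mathcal A)$.*

A signed exceptional sequence is a chain of one-element morphisms starting at $\mathcal A$. By (F4), such chains correspond bijectively to flags $\emptyset\subset\{T_k\}\subset\{T_{k-1},T_k\}\subset\cdots$. This proves part 2. ∎

## 3. Cells and the fundamental group

Fix a finite convex set $S$ and write $\mathcal G=\mathcal G(S)$. For $\mathcal A\in\mathcal G$, condition (C1) shows that $C(\mathcal A)$ is finite and that every morphism out of $\mathcal A$ lies in $\mathcal G$.

**The picture space.** By (F4), there are maps $B\mathcal P(\mathcal A)\to B\mathcal G$, and they respect the gluing that defines $X(S)$. Every chain $T^0\subseteq\dots\subseteq T^p$ is glued to a chain starting at $\emptyset$ in $\mathcal P((T^0)^\perp)$. The chains starting at $\emptyset$ correspond bijectively to the simplices of the nerve of $\mathcal G$. Hence $X(S)\cong B\mathcal G$.

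**Attaching cones.** Non-identity morphisms lower the rank. So the classifying space of any subcategory of $\mathcal G$ can be built one object at a time, adding targets before sources. When $\mathcal A$ is added, the new simplices are the chains that start at $\mathcal A$. Thus:

> $(*)$ Adding $\mathcal A$ attaches the cone on the classifying space of the category of non-identity morphisms out of $\mathcal A$, taken in that subcategory.

For $\mathcal G$ itself, (F3) and (F4) identify the base of this cone with the barycentrically subdivided unit sphere of $V(\mathcal A)$. So $B\mathcal G$ is a CW complex with one cell of dimension $\operatorname{rk}\mathcal A$ for each object $\mathcal A$.

**The 2-skeleton.** There is one vertex. There is one loop $x(\gamma)$ for each object $\operatorname{add}\gamma$, $\gamma\in S$. We orient it from $\theta(\gamma)<0$ to $\theta(\gamma)>0$.

By (C2) and (Q3), the 2-cells correspond to the categories $\mathcal A=\operatorname{Filt}(\alpha,\beta)$ occurring in (1). By (F2), the boundary circle runs over $x(\gamma)$ each time it crosses a ray on which $\mathcal A^\theta=\operatorname{add}\gamma$. It does so positively when $\theta(\gamma)$ increases.

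We find these rays in the coordinates $(\theta(\alpha),\theta(\beta))$. Every exceptional $\gamma\in\mathcal A$ occurs: by (Q2), its left perpendicular category is $\operatorname{add}E$ for an exceptional $E$, and then $\{E\}^\perp=\operatorname{add}\gamma$. A simple $\gamma$ occurs on both rays of the line $\theta(\gamma)=0$. A non-simple $\gamma$ has class $a[\alpha]+b[\beta]$ with $a,b>0$, and contains the simple projective $\alpha$. Semistability forces $\theta(\alpha)\le0$, so $\gamma$ occurs only on the ray through $(-b,a)$.

Now go around the circle from the negative quadrant to the positive quadrant. One route crosses $(0,-1)$ and $(1,0)$, and reads $x(\alpha)x(\beta)$. The other crosses the rays $(-b,a)$ for all $\gamma$, in increasing order of $a/b$. All crossings are positive. This is relation (1), so
$$\pi_1B\mathcal G=G(S).$$

## 4. Asphericity

We induct on $\#S$. If $S$ is empty, $B\mathcal G$ is a point. Otherwise, let $\omega$ be the last element of $S$. For $\mathcal A\in\mathcal G$, put
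$$\mathcal A^\circ=\{N\in\mathcal A:\operatorname{Hom}(N,\omega)=0\}.$$

**Lemma 3.**

* (a) *If $\omega\in\mathcal A$, then $\omega$ is simple in $\mathcal A$.*
* (b) *$\mathcal A^\circ$ is a Serre subcategory of $\mathcal A$, and $\operatorname{Ext}^1(\mathcal A^\circ,\omega)=0$.*

*Proof.* A simple quotient of $\omega$ in $\mathcal A$ lies in $S$, so it equals $\omega$ by (C2). For (b), $\operatorname{Ext}^1(-,\omega)$ vanishes on $S$, hence on $\mathcal A$. So $\operatorname{Hom}(-,\omega)$ is exact on $\mathcal A$. ∎

The *wall* $\mathcal H$ is the full subcategory of $\mathcal G$ on the objects containing $\omega$. Let $\mathcal G_0$ be the full subcategory on the other objects. By Lemma 3(a), $S\setminus\{\omega\}$ is convex and $\mathcal G_0=\mathcal G(S\setminus\{\omega\})$. So $B\mathcal G_0$ is aspherical by induction.

**Lemma 4 (the wall has two sides).** *There are subcategories $\mathcal G^+,\mathcal G^-$ of $\mathcal G$ such that*
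$$B\mathcal G=B\mathcal G^+\cup B\mathcal G^-,\qquad B\mathcal G^+\cap B\mathcal G^-=B\mathcal H\sqcup B\mathcal G_0,$$
*and each $B\mathcal G^\pm$ deformation retracts onto $B\mathcal G_0$.*

*Proof.* Let $T:\mathcal A\to\mathcal B$ be a morphism with $\mathcal A\in\mathcal H$, and let $\theta\in c(T)$. Since $\omega$ is simple in $\mathcal A$, we have $\theta(\omega)=0$ exactly when $\omega\in\mathcal A^\theta=\mathcal B$. As $c(T)$ is connected, each morphism from $\mathcal H$ to $\mathcal G_0$ has a well-defined sign, that of $\theta(\omega)$. By (F2), composing it with a morphism on either side preserves this sign.

Let $\mathcal G^\pm$ consist of $\mathcal H$, $\mathcal G_0$ and the morphisms of sign $\pm$. No morphism goes from $\mathcal G_0$ to $\mathcal H$, so a chain of morphisms has at most one step from $\mathcal H$ to $\mathcal G_0$. This gives the union and the intersection.

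Build $\mathcal G^\pm$ from $\mathcal G_0$ by adding the objects $\mathcal A\in\mathcal H$ in order of increasing rank. The non-identity morphisms out of $\mathcal A$ in $\mathcal G^\pm$ form the poset of nonzero cones in the half-space $\pm\theta(\omega)\ge0$. These triangulate a closed hemisphere. By $(*)$, each step attaches the cone on a hemisphere, and such a cone deformation retracts onto its base. ∎

**Lemma 5 (the wall is a retract).** *There is a functor $\rho:\mathcal G\to\mathcal H$ that is the identity on $\mathcal H$.*

*Proof.* Put
$$\rho\mathcal A=\operatorname{Filt}(\mathcal A^\circ,\omega).$$
The simple objects of $\mathcal A^\circ$ lie in $S$ and are Hom-orthogonal to $\omega$. By (C2) and (Q3), they and $\omega$ are the simple objects of $\rho\mathcal A$. So $\rho\mathcal A\in\mathcal H$, and $\mathcal A^\circ$ is a Serre subcategory of $\rho\mathcal A$ as well as of $\mathcal A$.

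Define a linear map $\rho:V(\mathcal A)\to V(\rho\mathcal A)$ by
$$(\rho\theta)|_{\mathcal A^\circ}=\theta|_{\mathcal A^\circ},\qquad(\rho\theta)(\omega)=0.$$
We claim that
$$(\rho\mathcal A)^{\rho\theta}=\rho(\mathcal A^\theta).\tag{4}$$

An object of $\mathcal A^\circ$ has the same quotients in $\mathcal A$ and in $\rho\mathcal A$. So it is $\rho\theta$-semistable exactly when it lies in $(\mathcal A^\theta)^\circ$. Since $\operatorname{Ext}^1(\mathcal A^\circ,\omega)=0$, every $N\in\rho\mathcal A$ has a subobject $N^\circ\in\mathcal A^\circ$ with $N/N^\circ\in\operatorname{Filt}(\omega)$. The left side of (4) is wide and contains $\omega$, so it contains $N$ exactly when it contains $N^\circ$. This proves (4).

Now let $T:\mathcal A\to\mathcal B$ be a morphism. By (4), the connected set $\rho(c(T))$ lies in
$$\{\zeta\in V(\rho\mathcal A):(\rho\mathcal A)^\zeta=\rho\mathcal B\}.$$
By (F1) and (F3), this set is a finite union of cones of the same dimension. None meets the closure of another, so they are its connected components. Hence there is a unique morphism $\rho T:\rho\mathcal A\to\rho\mathcal B$ with $\rho(c(T))\subseteq c(\rho T)$.

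Identities are preserved because $\rho0=0$. For composition, take $\theta$ and $\eta$ as in (F2). Then
$$\rho(\theta+\varepsilon\eta)=\rho\theta+\varepsilon\rho\eta,\qquad(\rho\eta)|_{\rho\mathcal B}=\rho(\eta|_{\mathcal B}).$$
So (F2) gives $\rho(U\circ T)=\rho U\circ\rho T$.

Finally, if $\mathcal A\in\mathcal H$, then $\rho\mathcal A=\mathcal A$ by Lemma 3(a). If $T$ is a morphism of $\mathcal H$, then $\theta(\omega)=0$ on $c(T)$, so $\rho\theta=\theta$ there and $\rho T=T$. ∎

**Proof of Theorem B.** By Lemma 4 and induction, both spaces $B\mathcal G^\pm$ are aspherical, and $B\mathcal G_0$ is a retract of each. By Lemma 5, so is $B\mathcal H$. A retract of an aspherical space is aspherical and $\pi_1$-injective. By (Q4), $B\mathcal G$ is aspherical. Section 3 identifies it with $X(S)$ and its fundamental group with $G(S)$. ∎

**Remark 6.** For the quiver $1\leftarrow2\to3$, let $S$ consist of all indecomposables except the simple injective $S_2$. This set is convex. Consider the three morphisms $\{S_1[1]\}$, $\{S_3[1]\}$, $\{P_2\}$ from rank-one objects to $0$.

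By the rank-two description in Section 3, any two of them are the last factors of a common morphism to $0$. The three sources are $\operatorname{Filt}(S_1,S_3)$, $\operatorname{Filt}(S_1,P_2/S_1)$ and $\operatorname{Filt}(S_3,P_2/S_3)$. But $\mathcal G(S)$ has no object of rank three. So in the cubical structure of [IT2], the link of $0$ contains an empty triangle, and Gromov's condition fails.

## 5. Proof of Theorem C

Section 4 used only (F1)–(F4), Lemma 3, and the fact that Hom-orthogonal elements of $S$ are the simple objects of a wide subcategory. We check these for an algebra $\Lambda$ as in Theorem C.

**The fan.** We quote the following for algebras with finitely many bricks; see [DIJ], [J], [A, Theorem 4.5] and the account in [STTW, §§2–3].

* The relatively open $g$-vector cones form a finite complete simplicial fan. The semistable subcategory is constant on each cone $E$; call it $\mathcal W_E$.
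* Every extension-closed exact abelian subcategory is some $\mathcal W_E$, and is the module category of an algebra with finitely many bricks.
* Restriction to $V(\mathcal W_E)$ is onto, with kernel the span of $E$. It maps the cones having $E$ as a face bijectively to the cones of $\mathcal W_E$, and preserves their semistable subcategories.
* Up to equivalence, the $\tau$-cluster morphism category has the following description [STTW, Theorem 1.1 and Definition 3.3]. Each face relation $E\le F$ gives a morphism $\mathcal W_E\to\mathcal W_F$. Two such morphisms with the same source agree when their larger cones have the same restriction to that source. Composition is concatenation.

Thus the morphisms out of $\mathcal A$ are the cones of its fan, and $U\circ T$ is the cone with face $T$ that restricts to $U$. This gives (F1)–(F4). Moreover, pairwise Hom-orthogonal bricks are the simple objects of their extension closure, which is an exact abelian subcategory [R].

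**The induction.** Let $S$ run through the initial segments of the ordered set of bricks, and define $\mathcal G(S)$ as before. A brick in $\mathcal A\in\mathcal G(S)$ maps onto a simple object of $\mathcal A$, so it lies in $S$. Hence $\mathcal G(S)$ contains every morphism out of each of its objects. Lemma 3(a) holds with the same proof.

For Lemma 3(b), let $\alpha$ be a simple object of $\mathcal A$ with $\operatorname{Hom}(\alpha,\omega)=0$. Then $\alpha<\omega$, so $\alpha$ and $\omega$ are Hom-orthogonal. The middle term of a nonsplit extension $0\to\omega\to\gamma\to\alpha\to0$ would be a brick with $\omega<\gamma<\alpha$. This is impossible, so $\operatorname{Ext}^1(\alpha,\omega)=0$.

Now let $0\ne N\in\mathcal A^\circ$, and take a simple quotient $\alpha=N/N'$ in $\mathcal A$. Then $\operatorname{Hom}(\alpha,\omega)=0$, so $\operatorname{Ext}^1(\alpha,\omega)=0$, and therefore $N'\in\mathcal A^\circ$. By induction on length, $\mathcal A^\circ$ consists exactly of the objects whose composition factors in $\mathcal A$ have no nonzero map to $\omega$. This proves Lemma 3(b).

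The rest of Section 4 applies unchanged. ∎

The algebras in Theorem C are the brick-finite *brick-directed* algebras of [AIMP]. They include all representation-directed algebras. Among these are the gentle tree algebras with a vertex of degree at least three, for which the pairwise compatibility condition of the CAT(0) method fails [HI2]. The fundamental group is the picture group by [HI1]. For arbitrary algebras, the $K(\pi,1)$ question is recorded as open in [B2].
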